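# Gauge freedom and the 3/5 relaxation law in frustrated network glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been suggested that gauge freedom accounts for the stretching exponent 0.6 of glassy As$_2$Se$_3$. We prove a precise form of this idea for an order parameter relaxing on a periodic network in a frozen gauge field. The field may be Abelian or non-Abelian, it may be frozen at any positive temperature, and there are no traps. After rescaling, the logarithm of the relaxation function follows one master curve that depends only on the dimension, with a relative error that vanishes as a power of time. In three dimensions the exponent is 3/5, with a logarithmic correction. We obtain the exact amplitude, the next two terms, and the corresponding three terms for the density of slow modes. The amplitude is independent of temperature and is fixed by the network's diffusion constant and the number of bond variables that survive gauge fixing.

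## I. Introduction

Many glasses relax approximately as $\phi(t)=\exp[-(t/\tau)^\lambda]$, and $\lambda\approx3/5$ has been found in both experiment and simulation [1,2]. The usual explanation is diffusion among random traps, which gives $\lambda=d/(d+2)$ in $d$ dimensions [3,4,5]. In that picture the traps are an assumption. A separate line of work describes the frustration of local order by a gauge field [6,7].

C. B. Nelson [8] proposed that these subjects are connected. His model of As$_2$Se$_3$ has a complex order parameter and a $U(1)$ frustration field. He forms two exponents $\xi_\beta(T),\xi_\theta(T)$ from local relaxation times and observes that $0.5\,\xi^{-1}\approx0.6$ near $T_g$. The factor 0.5 is a chosen scale, and $\phi(t)$ itself is not calculated.

The closest rigorous results are the following. For random magnetic flux on the square lattice, Lifshitz-tail upper bounds are known [9,10]. For independent uniform phases on $\mathbb Z^d$, $\phi(t)$ is the probability that a random walk has crossed each bond equally often in both directions. Erschler, and Saloff-Coste and Zheng, showed that minus the logarithm of this probability is of order $t^{d/(d+2)}(\log t)^{2/(d+2)}$, with undetermined constants [11]. For scalar disorder, logarithmic corrections were derived by Luck and Nieuwenhuizen [12], and rigorous leading asymptotics by Biskup and König [13].

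Here we calculate $\phi(t)$ for correlated gauge fields, Abelian or not, on any periodic network. In three dimensions we find

$$-\log\phi(t)=\Big(\frac t{\tau_0}\Big)^{3/5}\Big[\log\frac t{\tau_T}+\frac32\log\log t+c_3+o(1)\Big]^{2/5},\tag{1}$$

with every constant identified. This follows from a stronger variational formula with a power-law error. To our knowledge, neither result was previously known for a gauge field.

The variational functional is of Donsker–Varadhan type [3], and the reduction to finite boxes is standard [13]. Tree gauge fixing followed by a Gaussian integral is familiar from lattice gauge theory [14]. The main new step is Lemma 1, which gives the exact local cost of removing frustration.

## II. Model

Let $\Gamma$ be a connected graph of bounded degree, periodic in $d\ge2$ directions, with $n$ sites per cell. The cell can be arbitrarily large, as in a continuous random network with periodic boundaries. If $\langle r\rangle$ is the mean coordination number, the number of independent rings per site is

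$$\rho=\langle r\rangle/2-1 .$$

It is positive, because the quotient graph has at least $d$ independent cycles.

The order parameter is $\psi_x\in\mathbb R^{m+1}$, with $m\geq1$. The gauge group $G$ is any closed subgroup of $O(m+1)$ that is transitive on the sphere $S^m$. The case $G=U(1)$, $m=1$ has the symmetry of [8]; $SO(3)$ and $SU(N)$ are also included. Put $\nu=m\rho/2$.

Each bond carries a link variable $U_{xy}=U_{yx}^{-1}\in G$. The order parameter obeys $\dot\psi=-H\psi$, where

$$\langle\psi,H\psi\rangle=\sum_{xy}|\psi_x-U_{xy}\psi_y|^2=\mathcal E(f)+\sum_{xy}f_xf_y\,|u_x-U_{xy}u_y|^2 .\tag{2}$$

Here the sums run over bonds, $\psi_x=f_xu_x$ with $f_x\ge0$ and $u_x\in S^m$, and $\mathcal E(f)=\sum_{xy}(f_x-f_y)^2$.

The links are frozen. Their law is any translation-invariant Gibbs state, at temperature $T\in(0,\infty]$, of the energy $\mathcal A=\sum_cW_c(U_c)$. The sum runs over finitely many translation classes of rings, $U_c$ is the product of the links around $c$, and $W_c$ is a Lipschitz class function. It may favor a nonzero flux. The reference measure $dU$ is normalized Haar measure.

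Let $\phi(t)$ and $N(E)$ be the diagonal elements of $e^{-tH}$ and $1_{[0,E]}(H)$, averaged over the links, the sites of a cell and the components of $\psi$. Thus $\phi(t)=\int e^{-tE}dN(E)$ is the gauge-invariant autocorrelation function for white-noise initial data. Without frustration it would decay as $t^{-d/2}$.

The lowest Bloch band of $\mathcal E$ begins with a positive definite quadratic form [15]. Choose coordinates in which the volume per site is one and this form is $\sigma|\mathbf k|^2$. Two free-energy densities $p(T)$ and $y(T)$ are defined in Lemma 1. In terms of them, set

$$\kappa=\frac1\pi e^{(p-y)/\nu},\qquad l_T=\Big(\frac\sigma{\nu\kappa}\Big)^{1/2},\qquad\tau_T=\frac{l_T^d}\kappa .\tag{3}$$

The master curve is

$$I_d(\theta)=\inf\Big\{\int_{\mathbb R^d}\big[|\nabla w|^2+\log(1+w^2)\big]:\ \int_{\mathbb R^d} w^2=\theta\Big\}.$$

**Theorem 1.** With $\eta=1/[10d(d+2)^2]$, as $t\to\infty$,

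$$-\log\phi(t)=\nu\,l_T^d\,I_d(t/\tau_T)+O\big(t^{d/(d+2)-\eta}\big).\tag{4}$$

Let $\chi$ be the lowest Dirichlet eigenvalue of the ball of unit volume. Let $w_0>0$ be its normalized eigenfunction, and put $\gamma=\int_{\rm ball}\log w_0^2$. Define

$$\frac1{\tau_0}=\frac{d+2}d\,\sigma\chi\,\nu^{2/d},\qquad c_d=\frac{d+2}2\gamma+\frac d2\log\frac d{(d+2)\chi}.$$

**Theorem 2.** As $t\to\infty$ and $E\downarrow0$,

$$-\log\phi(t)=\Big(\frac t{\tau_0}\Big)^{\frac d{d+2}}\Big[\log\frac t{\tau_T}+\frac d2\log\log t+c_d+o(1)\Big]^{\frac2{d+2}},\tag{5}$$

$$-\log N(E)=\nu\Big(\frac{\sigma\chi}E\Big)^{d/2}\Big[\log\frac1E+\log\log\frac1E+\log\frac{d\nu\kappa}2+\gamma+o(1)\Big].\tag{6}$$

Constants in the estimates below may depend on $\Gamma,G,W$ and $T$. Unlabelled norms $\|\cdot\|$ are $L^2$ norms.

### Frustration in one block

A block $B$ is a cube of $\ell^d$ cells, where $\ell$ is a large power of two. It has $|B|=n\ell^d$ sites, and its bonds are those with both ends in $B$. Each connected component of $B$ reaches the boundary, so there are $O(\ell^{d-1})$ components. The number of independent cycles is therefore $b=\rho|B|+O(\ell^{d-1})$.

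Let $\mathcal A_B$ be the energy of the rings inside $B$. Put $d\mu_B=e^{-\mathcal A_B/T}dU$, with total mass $Z_B$. The frustration of the block is

$$M_B=\min_u\sum_{xy\subset B}|u_x-U_{xy}u_y|^2 .$$

Fix a maximal forest of $B$, with one root in each component. Fix a pole $o\in S^m$, and let $K$ be its stabilizer. Given elements $k_{xy}\in K$ that equal $1$ on the forest, define

$$(\partial_kw)_{xy}=w_x-k_{xy}w_y$$

on fields $w_x\in o^\perp\cong\mathbb R^m$ that vanish at the roots. Set

$$Y_B=|S^m|^{-b}\int_{K^b}\det(\partial_k^{\mathsf T}\partial_k)^{1/2}\,e^{-\mathcal A_B(k)/T}\,dk .\tag{7}$$

**Lemma 1.** The limits $p=\lim|B|^{-1}\log Z_B$ and $y=\lim|B|^{-1}\log Y_B$ exist. For $s\ge\ell^{10d}$, conditionally on all links other than those of $B$, and uniformly in those links,

$$\log\mathbb E\,e^{-sM_B}=-\nu|B|\log(1+\kappa s)+O(\ell^{d-1}\log s),\tag{8}$$

$$\log\mathbb P\big(M_B\le\nu|B|/s\big)=-\nu|B|\log(1+\kappa s)+\nu|B|+O(\ell^{d-1}\log s).\tag{9}$$

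*Proof.* Let $M^o\geq M_B$ be the same minimum with $u=o$ imposed at the roots. By gauge invariance we may integrate with $U=1$ on the forest. The other $b$ links remain Haar distributed.

Choose a smooth map $z\mapsto\zeta(z)\in G$ near $0\in o^\perp$, with $\zeta(0)=1$ and $\zeta(z)o=z+\sqrt{1-|z|^2}\,o$. A link that nearly fixes $o$ is uniquely $\zeta(z)k$ with $k\in K$. In these coordinates Haar measure is $(1+O(|z|^2))\,dz\,dk/|S^m|$. If $u_x=w_x+\sqrt{1-|w_x|^2}\,o$, then

$$u_x-U_{xy}u_y=(\partial_kw)_{xy}-z_{xy}+O\big(|w_x|^2+|w_y|^2+|z_{xy}|^2\big).$$

Extend $z$ by zero on the forest. Then $|z|_k=\min_w\|\partial_kw-z\|$ is a Euclidean norm on $\mathbb R^{mb}$.

Suppose that $\sqrt{M^o}$ or $|z|_k$ is at most $r\le2\ell^{-4d}$. Summing along the forest shows that every $w_x$ in the minimizer, and every $z_{xy}$, is $O(|B|^{1/2}r)$. Hence

$$\big|\sqrt{M^o}-|z|_k\big|\le C|B|^{3/2}r^2\le Cr/|B| .$$

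Changing $r$ by a factor $1+O(1/|B|)$ changes volumes in $\mathbb R^{mb}$ by a bounded factor. Replacing $\mathcal A_B(U)$ by $\mathcal A_B(k)$, and dropping the correction to Haar measure, also cost bounded factors.

The map $(w,z)\mapsto z-\partial_kw$ has determinant $\pm1$, because its forest part is triangular with diagonal entries $\pm1$. Integrating $e^{-\pi\|z-\partial_kw\|^2}$ first over $w$ therefore gives

$$\int e^{-\pi|z|_k^2}\,dz=\det(\partial_k^{\mathsf T}\partial_k)^{1/2}.$$

With $\omega_{mb}$ the volume of the unit ball in $\mathbb R^{mb}$, we obtain

$$\mu_B(M^o\le r^2)=e^{O(1)}\,Y_B\,\omega_{mb}\,r^{mb}.$$

Now release the roots. Moving each root value to a net of mesh $r/|B|^2$ on $S^m$ increases the norm of the residuals by at most $Cr/|B|$. There are $\exp O(\ell^{d-1}\log(1/r))$ choices of net points. Each choice is gauge equivalent to pinning at $o$. Thus, for $r\le\ell^{-4d}$,

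$$\mu_B(M_B\le r^2)=Y_B\,\omega_{mb}\,r^{mb}\,e^{O(\ell^{d-1}\log(1/r))}.\tag{10}$$

We claim that

$$\int e^{-sM_B}d\mu_B=Y_B\,(\pi/s)^{mb/2}\,e^{O(\ell^{d-1}\log s)}.\tag{11}$$

By (10) and Stirling's formula, the quantity $e^{-\nu|B|}\mu_B(M_B\le\nu|B|/s)$ has the form on the right of (11). It is also a lower bound for the integral.

For the upper bound, write the integral as $\int_0^\infty se^{-sv}\mu_B(M_B\le v)\,dv$. Use (10) on $1/s\le v\le\ell^{-8d}$, together with $\omega_{mb}\,(mb/2)!=\pi^{mb/2}$, and use monotonicity for $v<1/s$. The remaining range contributes at most $Z_Be^{-s^{1/5}}$. This is negligible, since $|B|\le ns^{1/10}$, $Z_B\le e^{C|B|}$ and $Y_B\ge e^{-C|B|}$. The last bound holds because the determinant in (7) is at least one, by the Cauchy–Binet formula.

Next cut a block of side $2\ell$ into $2^d$ blocks, and take $s=(2\ell)^{10d}$. Dropping the cut bonds can only lower the frustration, and it changes the energy by $O(\ell^{d-1})$. Conversely, choose minimizers $u$ in the small blocks and require $|u_x-U_{xy}u_y|\le1/s$ on the cut bonds. Each such requirement has Haar measure at least $cs^{-m}$.

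The logarithm of (11) is therefore additive up to $O(\ell^{d-1}\log\ell)$, and so is $\log Y_B$. Similarly, $\log Z_B$ is additive up to $O(\ell^{d-1})$. Summing these errors over dyadic scales gives

$$\log Y_B=y|B|+O(\ell^{d-1}\log\ell),\qquad\log Z_B=p|B|+O(\ell^{d-1}).$$

Finally, only $O(\ell^{d-1})$ rings couple $B$ to its exterior. The conditional law of its links is thus $e^{O(\ell^{d-1})}\mu_B/Z_B$. Equations (8) and (9) follow, since $|B|\,[\log(1+\kappa s)-\log\kappa s]=O(1)$. ∎

### Passage to the continuum

For large $t$ set

$$R=t^{1/(d+2)},\qquad\alpha=\frac1{10d(d+2)},\qquad\delta=R^{-d/2-2\alpha}.$$

Tile $\Gamma$ by blocks, taking $\ell$ to be the largest power of two with $\ell^{10d}\le R$. Then $\ell\asymp R^{(d+2)\alpha}$. Define

$$j(s)=\log(1+\kappa ts^2),\qquad F_t(g)=t\sigma\|\nabla g\|^2+\nu\int j(g),\qquad F(t)=\inf_{\|g\|=1}F_t(g).$$

The substitution $w(x)=\sqrt{\kappa t}\,g(l_Tx)$ gives $F(t)=\nu l_T^dI_d(t/\tau_T)$. Theorem 1 is therefore the statement

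$$-\log\phi(t)=F(t)+O(R^{d-\alpha}).\tag{12}$$

A trial function on a ball of radius $R$ gives $F(t)\le CR^d\log t$. Also, $j(s)/s^2$ is decreasing, so $F_t(cg)\le\max(1,c^2)F_t(g)$.

We regard functions on $\Gamma$ as step functions on $\mathbb R^d$, by dividing each cell into $n$ pieces of unit volume. Let $f^+$ and $f^-$ be the blockwise maximum and minimum of $f$. Any two sites of a block are joined by a path of length at most $C\ell$. The Cauchy–Schwarz inequality along such paths gives

$$\|f^+-f^-\|^2\le C\ell^{d+1}\mathcal E(f).\tag{13}$$

**Lemma 2.** (a) For every $f\ge0$ in $\ell^2(\Gamma)$ there is $g\ge0$ in $H^1(\mathbb R^d)$ such that

$$\sigma\|\nabla g\|^2\le(1+CR^{-1/2})\,\mathcal E(f),\qquad\|f-g\|^2\le CR\,\mathcal E(f).$$

(b) The same holds with $(f,\mathcal E(f))$ and $(g,\sigma\|\nabla g\|^2)$ interchanged.

*Proof.* The Bloch matrix of $\mathcal E$ is analytic in $\mathbf k$. It is positive definite except at $\mathbf k=0$, where its kernel consists of the constants. Its lowest band is $\sigma|\mathbf k|^2+O(|\mathbf k|^3)$, with unit eigenvector $e(\mathbf k)=n^{-1/2}(1,\dots,1)+O(|\mathbf k|)$.

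Let $\Pi$ project onto the part of this band with $|\mathbf k|\le R^{-1/2}$. The rest of the spectrum lies above $c/R$, so $\|f-\Pi f\|^2\le CR\,\mathcal E(f)$.

The relation $\widehat{\Pi f}(\mathbf k)=n^{-1/2}\hat g(\mathbf k)e(\mathbf k)$ identifies the range of $\Pi$ isometrically with the functions $g$ whose Fourier transform is supported in $|\mathbf k|\le R^{-1/2}$. Under this identification, $\mathcal E(\Pi f)=(1+O(R^{-1/2}))\,\sigma\|\nabla g\|^2$.

Replacing $e(\mathbf k)$ by $e(0)$ changes $\Pi f$ by at most $C\|\nabla g\|$ in norm. By Poisson summation, the result is the step function that samples $g$ at the origin of each cell. By Plancherel's theorem, this step function is within $C\|\nabla g\|$ of $g$.

This proves (a). Starting from $g$ and cutting off $\hat g$ proves (b). In both cases we finish by taking absolute values, which increases neither the energy nor the distance. ∎

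**Lemma 3.** Let $g_1,g_2\ge0$. Suppose that $\|g_1-g_2\|$ and $\big|\|g_1\|-1\big|$ are at most $R^{-1/4}$, and that $\int j(g_1)\le CR^d\log^2t$. Then

$$\int j\big((g_2-\delta)_+\big)\le\int j(g_1)+O(R^{d-2\alpha}),\qquad\|(g_2-2\delta)_+\|\ge1-O(R^{-2\alpha}\log t).$$

*Proof.* Note that $j(\delta)\asymp\log t$. Put $\Delta=g_2-g_1$. Where $\Delta\le\delta$, we have $(g_2-\delta)_+\le g_1$. Elsewhere,

$$j(g_2)\le j(g_1)+\log2+j(\Delta)\le j(g_1)+C(\Delta/\delta)^2\log t .$$

The last term integrates to $O(R^{d-1/2+4\alpha}\log t)$, which proves the first bound.

Next, $\min(g_1,2\delta)^2\le4\delta^2j(g_1)/j(2\delta)$. Hence $\|\min(g_1,2\delta)\|=O(R^{-2\alpha}\log t)$, and the triangle inequality gives the second bound. ∎

### Upper bound on the relaxation function

Let $E_0(\Lambda)$ be the minimum of (2) over normalized $\psi$ supported in $\Lambda$.

The kernel of $e^{-tH}$ is the random-walk average of the product of the links along the path. The walk leaves a cube $\Lambda'$ of side $Ct$, centered on its starting point, with probability at most $e^{-t}$ before time $t$. Each diagonal element at that point is therefore at most $e^{-tE_0(\Lambda')}+e^{-t}$.

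Let $\Lambda$ be a cube of blocks of side $L\asymp R^{1+\alpha}$. Take a partition of unity $\sum_i\beta_i^2=1$, subordinate to translates of $\Lambda$, with gradients $O(1/L)$. Then

$$\sum_i\langle\beta_i\psi,H\beta_i\psi\rangle\le\langle\psi,H\psi\rangle+CL^{-2}\|\psi\|^2 .$$

Thus one of $O(t^d)$ translates of $\Lambda$ has $E_0\le E_0(\Lambda')+C/L^2$. By translation invariance,

$$\phi(t)\le e^{-t}+e^{O(R^{d-2\alpha})}\,\mathbb E\,e^{-tE_0(\Lambda)}.\tag{14}$$

We may discard the event $tE_0(\Lambda)>R^d\log^2t$. On its complement, the modulus $f$ of the ground state satisfies $t\mathcal E(f)\le R^d\log^2t$. Call any normalized $f\ge0$ supported in $\Lambda$ with this property *admissible*.

The *profile* $q$ of an admissible $f$ is $f^-$ rounded down to a multiple of $R^{-(d+1)/2}$. By (13) and the bound on $|\Lambda|$, we have $\|f-q\|\le R^{-1/3}$. In each block, either $q_B=0$ or $R\le tq_B^2\le t$. The number of profiles is $\exp O((L/\ell)^d\log t)$.

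Let $\mathcal E_q$ be the infimum of $\mathcal E(f)$ over admissible $f$ with profile $q$. If the ground state has profile $q$, then (2) gives

$$E_0(\Lambda)\ge\mathcal E_q+\sum_Bq_B^2M_B .$$

We sum over profiles and apply (8) to one block at a time. The accumulated error is $O(L^d\ell^{-1}\log t)=O(R^{d-2\alpha}\log t)$. Therefore

$$\mathbb E\,e^{-tE_0(\Lambda)}\le e^{-R^d\log^2t}+e^{O(R^{d-\alpha})}\max_q\exp\Big[-t\mathcal E_q-\nu\int j(q)\Big].\tag{15}$$

It remains to show that, for every admissible $f$ with profile $q$,

$$t\mathcal E(f)+\nu\int j(q)\ge F(t)-O(R^{d-\alpha}).\tag{16}$$

This is immediate if $\nu\int j(q)>R^d\log^2t$. Otherwise take $g$ from Lemma 2(a). It satisfies $\|g-q\|\le R^{-1/4}$. By Lemma 3, the function $(g-2\delta)_+$ has norm at least $1-O(R^{-2\alpha}\log t)$. Its value of $F_t$ exceeds the left side of (16) by at most $O(R^{d-2\alpha})$. Normalizing it proves (16).

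Equations (14)–(16) give $-\log\phi(t)\ge F(t)-O(R^{d-\alpha})$.

### Lower bound on the relaxation function

**Lemma 4.** Let $g\ge0$, $\|g\|=1$ and $F_t(g)\le R^d\log^2t$. There is a set $\Omega$ such that $\{g>3\delta\}\subset\Omega\subset\{g>\delta\}$, up to sets of volume $R^{d-\alpha}$, and

$$N\Big(\sigma\|\nabla g\|^2+\frac{\nu|\Omega|+CR^{d-\alpha}}t\Big)\ge\exp\Big[-\nu\int j(g)+\nu|\Omega|-CR^{d-\alpha}\Big].\tag{17}$$

*Proof.* Take $f_0$ from Lemma 2(b). By (13), both $f_0$ and $f_0^+$ are within $R^{-1/4}$ of $g$. Let $\Omega$ be the union of the blocks on which $f_0^+>2\delta$. The stated inclusions follow from Chebyshev's inequality.

Put $f=(f_0-2\delta)_+$. Put $q=f_0^+-\delta$ on $\Omega$ and $q=0$ elsewhere. Then $f\le q$, and $R\le tq_B^2\le4t$ on $\Omega$. Lemma 3 gives

$$\int j(q)\le\int j(g)+O(R^{d-2\alpha}),\qquad\|f\|\ge1-O(R^{-2\alpha}\log t).$$

Since $q\ge\delta$ on $\Omega$, it follows that $|\Omega|\le CR^d\log t$.

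Choose a minimizer $u$ of $M_B$ in each block, as a measurable function of that block's links. Consider the event on which both of the following hold:

- $M_B\le\nu|B|/(tq_B^2)$ in every block of $\Omega$;
- $|u_x-U_{xy}u_y|\le1/t$ on every bond joining two different blocks of $\Omega$.

Apply (9) successively to the blocks. There are $O(|\Omega|/\ell)$ joining bonds, and each has conditional probability at least $ct^{-m}$. The probability $P$ of the event is thus at least the right side of (17).

On this event, (2) gives the trial function $fu$ an energy of at most $\mathcal E(f)+\nu|\Omega|/t+C/t^2$. After normalization we have a unit vector $\psi$, supported in $\Omega$, whose energy is at most

$$E_1=\sigma\|\nabla g\|^2+(\nu|\Omega|+CR^{d-\alpha})/t .$$

Let $E_2=E_1+1/t$, which is less than one. Markov's inequality gives $\langle\psi,1_{[0,E_2]}(H)\psi\rangle\ge1-E_1/E_2\ge1/t$. Taking the trace over $\Omega$ and averaging, we get

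$$(m+1)\,n\,|\Omega|\,N(E_2)\ge P/t .$$

This is (17), after enlarging $C$. ∎

Apply Lemma 4 to a $g$ with $F_t(g)\le F(t)+1$, and use $\phi(t)\ge e^{-tE}N(E)$. The terms $\nu|\Omega|$ cancel, leaving $-\log\phi(t)\le F(t)+O(R^{d-\alpha})$. This proves (12), and hence Theorem 1. ∎

### Expansion of the master curve

**Lemma 5.** As $M\to\infty$, the infimum over $\|w\|=1$ of

$$\Psi(w)=\frac{dM}{2\chi}\|\nabla w\|^2+\int\log(1+e^Mw^2)$$

equals $(1+d/2)M+\gamma+o(1)$.

*Proof.* The choice $w=w_0$ gives the upper bound. For the lower bound, take $w$ within $o(1)$ of the infimum. By rearrangement we may assume that $w$ is nonnegative, radial and decreasing. Define $v$ by $\|\nabla w\|^2=\chi v^{-2/d}$, and let $a(s)$ be the volume of $\{w>s\}$.

Since $\Psi(w)\le CM$, the argument of Lemma 3 gives

$$\|\min(w,s)\|\le Cs\qquad(s\ge e^{-M/4}).\tag{18}$$

The Faber–Krahn inequality, applied to $(w-s)_+$, gives $a(s)\ge v\|(w-s)_+\|^d$. Using (18) and the monotonicity of $a$, we find $a(s)\ge v(1-Cs-Ce^{-M/4})$ for all $s>0$.

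Now write $\int\log(1+e^Mw^2)=\int_0^\infty a(s)\,d\log(1+e^Ms^2)$, and split the integral at a fixed $\varepsilon>0$. This yields

$$\Psi(w)\ge\frac d2Mv^{-2/d}+v\big[M+\log\varepsilon^2-C\varepsilon-o(1)\big]+\int\Big[\log\frac{1+e^Mw^2}{1+e^M\varepsilon^2}\Big]_+ .\tag{19}$$

The function $\frac d2v^{-2/d}+v$ has its unique minimum, $1+d/2$, at $v=1$. Comparison with the upper bound therefore forces $v\to1$. It follows that $\int\log(1+e^Mw^2)\le M(1+o(1))$, so $\limsup a(s)\le1$ for each $s>0$.

By this bound, (18) and Rellich's theorem, every sequence of such $w$ has a subsequence that converges in $L^2$ and almost everywhere. The limit is normalized and is supported in the ball of unit volume. Its Dirichlet integral is at most $\chi$, so it is $w_0$. Fatou's lemma in (19) now gives

$$\liminf\big[\Psi(w)-(1+d/2)M\big]\ge\int_{\rm ball}\log\max(w_0^2,\varepsilon^2)-C\varepsilon\ge\gamma-C\varepsilon .$$

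Letting $\varepsilon\to0$ finishes the proof. ∎

*Proof of (5).* Choose $V_t$ and $M$, with $M\to\infty$, to satisfy

$$M=\log\frac{\kappa t}{V_t},\qquad V_t^{1+2/d}=\frac{2\sigma\chi t}{d\nu M}.\tag{20}$$

Eliminating $V_t$ gives

$$\Big(1+\frac d2\Big)M=\log\frac t{\tau_T}+\frac d2\log\frac{dM}{2\chi}.\tag{21}$$

For $g(x)=V_t^{-1/2}w(V_t^{-1/d}x)$ we have $F_t(g)=\nu V_t\Psi(w)$. By Lemma 5,

$$F(t)=\nu V_t\Big[\Big(1+\frac d2\Big)M+\gamma+o(1)\Big]=\Big(\frac t{\tau_0}\Big)^{\frac d{d+2}}\Big[\Big(1+\frac d2\Big)(M+\gamma)+o(1)\Big]^{\frac2{d+2}}.$$

Insert (21) and $M\sim\frac2{d+2}\log t$. The error in (12) is $o(V_t)$, so (5) follows. ∎

*Proof of (6).* Let $g_V$ be the normalized Dirichlet ground state of a ball of volume $V$. When $\kappa t/V\to\infty$,

$$\sigma\|\nabla g_V\|^2=\sigma\chi V^{-2/d},\qquad\int j(g_V)=V\Big[\log\frac{\kappa t}V+\gamma+o(1)\Big].$$

These formulas give $F_t(g_V)=F(t)+o(V)$ whenever $V/V_t=1+o(M^{-1/2})$.

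Given $E$, put $X=\log(1/E)$ and $V_E=(\sigma\chi/E)^{d/2}$, and choose $t=d\nu V_EX/(2E)$. By (20),

$$(V_t/V_E)^{1+2/d}=X/M=1+O(X^{-1}\log X).$$

Hence

$$F(t)=tE+\nu V_E\,[J+o(1)],\qquad J=\log\frac{d\nu\kappa X}{2E}+\gamma .$$

The inequality $N(E)\le e^{tE}\phi(t)$ now gives $-\log N(E)\ge\nu V_E[J-o(1)]$.

For the reverse bound, apply Lemma 4 to $g_V$ with $V=V_E[1+(1+\varepsilon)/X]$. Since $\delta\sqrt V\to0$, we have $|\Omega|=V_E(1+o(1))$. The argument of $N$ in (17) is then

$$E\Big[1-\frac{2(1+\varepsilon)}{dX}+\frac{2+o(1)}{dX}\Big]<E .$$

The exponent on the right of (17) is $-\nu V_E[J+\varepsilon+o(1)]$. Letting $\varepsilon\to0$ proves (6). ∎

## III. Conclusions

Define the running stretching exponent by $\lambda(t)=\log_2[\log\phi(2t)/\log\phi(t)]$. In three dimensions, (5) gives

$$\lambda(t)=\frac35+\frac{2/5+o(1)}{\log t}.\tag{22}$$

Both terms are the same for every network, gauge group and freezing temperature allowed in Section II. The value 0.6 thus follows without traps, without an adjustable factor, and without tuning to $T_g$. The decay is not a pure stretched exponential, because the logarithm in (1) persists.

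Gauge freedom enters quantitatively. There are $\langle r\rangle/2$ links per site, and one of them can be gauged away. Only the remaining $\rho$ must be nearly unfrustrated for a slow mode to exist, and this count appears in $\tau_0$.

For $U(1)$ the stabilizer is trivial. By the matrix-tree theorem, the determinant in (7) then counts the maximal forests of $B$. Let $h$ be their entropy per site, the spanning-tree entropy [16]. With the normalization $W_c(1)=0$ we get $y=h/2-\rho\log2\pi$, so

$$\kappa=4\pi\,e^{(2p(T)-h)/\rho}.\tag{23}$$

For $d=3$ we have $\chi=\pi^2(4\pi/3)^{2/3}$ and $w_0^2=\frac23\sin^2(\pi r)/r^2$, where $r$ is measured in units of the radius. The Fourier series of $\log\sin\pi r$ gives

$$\gamma=\frac23-\log6-\frac{3\zeta(3)}{\pi^2},\qquad c_3\approx-9.36,$$

where $\zeta(3)=\sum_{i\ge1} i^{-3}$.

A three-dimensionally connected As$_2$Se$_3$ network has six bonds for every five atoms, so $\rho=1/5$. For $U(1)$ frustration, the two times in (1) are then

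$$\frac1{\tau_0}=\frac{5\pi^2}3\Big(\frac{2\pi}{15}\Big)^{2/3}\sigma\approx9.21\,\sigma,\qquad\tau_T=\frac{(10\sigma)^{3/2}}{(4\pi)^{5/2}}\,e^{25h/2-25p(T)} .\tag{24}$$

Here time is measured in units of the inverse bond relaxation rate.

Theorem 1 is a form of time–temperature superposition. The curves $-\log\phi/(\nu l_T^d)$, plotted against $t/\tau_T$, coincide to all orders in $1/\log t$. At that accuracy, the freezing temperature and the ring energies enter only through the single number $\kappa$.

These are long-time results for linear relaxation on a periodic network. The model keeps the local symmetry and frozen frustration of [8], but not its tight-binding energies, so it makes no statement about $\xi_\beta$ and $\xi_\theta$ themselves. Whether the asymptotic regime is reached on laboratory time scales in As$_2$Se$_3$ remains an experimental question.
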